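\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\floatstyle{ruled}
\newfloat{protocol}{htb}{lop}
\floatname{protocol}{Protocol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Dsub}{D_{submod}}
\newcommand{\Dxos}{D_{XOS}}

\title{Tight Communication Bounds for Approximate Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players with submodular valuations over $m$ indivisible items want to find a $c$-envy-free allocation, or learn that there is none. Plaut and Roughgarden showed that roughly $m^{8/(1-c)}$ bits of deterministic communication suffice. We determine the complexity up to a constant factor for every fixed $c\in(0,1)$. If $k$ is the largest integer below $c/(1-c^2)$, then it is $\Theta(\log m)$ for $k=0$, $\Theta(m)$ for $k=1$, and $\Theta(m^{k-1}\log m)$ for $k\ge2$. We also show that no such approximation scheme exists for XOS valuations, and we find the exact threshold: $O(m^3)$ bits suffice for every fixed $c<\tau$, and $2^{\Omega(m)}$ bits are needed for every $c\ge\tau$, where $\tau\approx0.8061$ is the positive root of $6c^4+2c^3+3c=6$.
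\end{abstract}

\section{Introduction}

A division of goods is \emph{envy-free} if no player would rather have someone else's share. More generally, it is \emph{$c$-envy-free} ($c$-EF) if each player values her own share at least $c$ times as much as any other. When the goods are indivisible, such a division may fail to exist for any $c>0$. The task is then to find one or to establish that there is none. Each player knows only her own valuation, which may assign a different value to each of the $2^m$ subsets of the $m$ items, so it is natural to ask how many bits the players must exchange.

Plaut and Roughgarden~\cite{PR} introduced this question. They proved that exponential communication is needed for three or more players, and that randomization makes the two-player problem easy. For deterministic two-player protocols, their central result is a polynomial-communication approximation scheme (PAS): for submodular valuations and $c<1$, it suffices to send
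\begin{equation}\label{eq:old}
2m(m+1)^{\frac{8}{1-c}}
\end{equation}
bits together with two values. They also proved that exponential communication is needed for submodular valuations when $c=1$, and for subadditive valuations when $c>1/2$.

This leaves two questions. The first is the degree of the polynomial. The bound~\eqref{eq:old} is about $m^{81}$ at $c=0.9$, yet the lower bounds of~\cite{PR} do not exclude a cost of $2^{O(1/(1-c))}\,m$. The second is whether the scheme needs submodularity. The standard class between submodular and subadditive valuations is XOS, and the known results do not decide it for any $c\in(1/2,1)$. We answer both questions.

\subsection{Our results}

Let $\Dsub(m,c)$ and $\Dxos(m,c)$ be the deterministic communication complexity of the two-player problem for submodular and XOS valuations. Table~\ref{tbl} summarizes our bounds for fixed $c$.

\subsubsection{Submodular valuations}

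For $c\in(0,1)$, let $k(c)$ be the largest integer $k$ with $k(1-c^2)<c$.

\begin{theorem}\label{thm:main}
Fix $c\in(0,1)$ and let $k=k(c)$. Then
\[
\Dsub(m,c)=\begin{cases}
\Theta(\log m)&\text{if }k=0,\\
\Theta(m)&\text{if }k=1,\\
\Theta(m^{k-1}\log m)&\text{if }k\ge2,
\end{cases}
\]
where the implied constants depend only on $c$.
\end{theorem}

For example, the complexity is $\Theta(m)$ at $c=3/4$ and $\Theta(m^3\log m)$ at $c=0.9$. It jumps at the points $c_j=(\sqrt{4j^2+1}-1)/(2j)$ for $j\ge1$, and the theorem covers these points as well. The upper bounds use a single message, and the lower bounds hold even for deciding existence.

We also treat the case where $c$ varies with $m$.

\begin{theorem}\label{thm:uniform}
Let $m\ge6$ and $c_1<c\le1$, and let $t=\min\{m,\frac1{1-c}\}$. Then, with absolute implied constants,
\[
\log\Dsub(m,c)=\Theta\Big(t\log\frac{2m}{t}\Big).
\]
\end{theorem}

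In particular, the complexity is $2^{\Omega(m)}$ exactly when $1-c=O(1/m)$.

\subsubsection{XOS valuations}

Let $\tau=0.8061\ldots$ be the positive root of $6c^4+2c^3+3c=6$.

\begin{theorem}\label{thm:xos}
For every fixed $c<\tau$, we have $\Dxos(m,c)=O(m^3)$. For every $c\in[\tau,1]$, we have $\Dxos(m,c)=2^{\Omega(m)}$.
\end{theorem}

So XOS valuations admit no PAS, although they remain easy well past the subadditive threshold of $1/2$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
valuations & range of $c$ & deterministic communication\\
\hline\hline
submodular & $0<c\le c_1\approx0.618$ & $\Theta(\log m)$\\
 & $c_1<c\le c_2\approx0.781$ & $\Theta(m)$\\
 & $c_2<c\le c_3\approx0.847$ & $\Theta(m\log m)$\\
 & $c_k<c\le c_{k+1}$, \ $k\ge3$ & $\Theta(m^{k-1}\log m)$\\
\hline
XOS & $0<c<\tau\approx0.806$ & $O(m^3)$\\
 & $\tau\le c\le1$ & $2^{\Omega(m)}$
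\end{tabular}
\caption{The complexity of $c$-EF for two players and fixed $c$ (Theorems~\ref{thm:main} and~\ref{thm:xos}).}
\label{tbl}
\end{table}

\subsection{Ideas behind our protocols}

As in~\cite{PR}, player 1 first looks for a split of the items in which she would accept either side. If there is one, cut-and-choose finishes the job. If there is none, then in every split one side is worth less than $c$ times the other, and we call her valuation \emph{rigid}. The family of bundles she accepts is then her \emph{type}. The communication complexity is essentially the logarithm of the number of types, so our task is to count them.

Here is where $k(c)$ comes from. Suppose that moving one item $g$ reverses player 1's preference, and that the side $g$ leaves keeps its value $V$. Then the side $g$ joins must rise from below $cV$ to above $V/c$. By submodularity, $j$ successive items of this kind are together worth more than $j(1/c-c)V$. If the side they left holds good substitutes for them, they are also worth at most $V$. This forces $j\le k(c)$. We show that after branching on a constant number of items, this argument applies to every remaining item that matters. The type then breaks into a constant number of pieces, each about as cheap to describe as a matroid of rank $k(c)$. Matroids of that rank give the matching lower bound.

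An XOS valuation can use different additive functions on different bundles, and this leaves room to hide an error-correcting code in a type. Below $\tau$ this is impossible, because the relevant families of bundles are closed under coordinatewise majority and so are described by 2-CNF formulas.

\subsection{Related work}

The closest work is that of Plaut and Roughgarden~\cite{PR}, and to our knowledge~\eqref{eq:old} had not been improved. We take from them the model, the cut-and-choose first step, and the observation that an item which reverses a preference has a large marginal value for one of the two sides (Lemma~\ref{lem:marginal}). Their lower bounds for two-player envy-freeness are reductions from \textsc{Equality}, and Lemma~\ref{lem:count} is a general form of that argument. Their PAS lists all minimal acceptable bundles, whereas ours sends a compressed description of the type.

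Feige~\cite{Feige} gives low-communication protocols for fairness notions that can always be met, for additive and unit-demand valuations. Query complexity is studied in~\cite{OPS,LLTZ}, and the communication complexity of cake cutting in~\cite{BN}.

Branching on items of large marginal value, with the value gained as a potential, is due to Gupta, Hardt, Roth and Ullman~\cite{GHRU}. Feldman, Kothari and Vondr\'ak~\cite{FKV} recast it in terms of low-rank decision trees. The upper bound in Theorem~\ref{thm:uniform} is a direct adaptation of their argument, and the same potential appears in the proof of Theorem~\ref{thm:main}. Our submodular lower bound uses sparse paving matroids of fixed rank. Their number is known much more precisely than we need~\cite{PvdP,HPP}, and we include a short count for completeness. The XOS results use Schaefer's characterization of majority-closed relations~\cite{Schaefer} and the long code of Bellare, Goldreich and Sudan~\cite{BGS}.

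Section~\ref{sec:model} gives the model, and Section~\ref{sec:types} reduces the problem to counting types. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:uniform} proves Theorem~\ref{thm:uniform}, and Section~\ref{sec:xos} proves Theorem~\ref{thm:xos}.

\section{Model}\label{sec:model}

\subsection{Fair division}

Let $M=[m]$ be the set of items. A \emph{bundle} is a subset $S\subseteq M$. We write $\ov S=M\setminus S$, $S+g=S\cup\{g\}$ and $S-g=S\setminus\{g\}$. A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$ and $v(M)>0$. Player $i$ is \emph{happy} with $S$ if $v_i(S)\ge c\,v_i(\ov S)$. The allocation $(S,\ov S)$ is $c$-EF if player 1 is happy with $S$ and player 2 is happy with $\ov S$.

Let $\Delta(S,g)=v(S+g)-v(S)$. The valuation $v$ is \emph{submodular} if $\Delta(S,g)\ge\Delta(T,g)$ whenever $S\subseteq T$. It is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions, called \emph{clauses}. A clause $w$ \emph{supports} $S$ if $w(S)=v(S)$, and in that case $v(S-g)\ge v(S)-w(g)$. Submodular valuations are XOS, and XOS valuations are subadditive~\cite{LLN}.

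\subsection{Communication complexity}

Both players know $m$ and $c$, and player $i$ alone knows $v_i$. They exchange bits according to a deterministic protocol until one of them announces a $c$-EF allocation or announces that there is none. As in~\cite{PR}, the announcement is not charged, and computation is free. The complexity is the least worst-case number of bits over all correct protocols.\footnote{Our protocols never transmit a value. For fixed $c$, the valuations in our lower bounds can be taken to have rational values of polynomial bit length, as is assumed in~\cite{PR}.} Logarithms are to base 2.

\section{From communication to counting}\label{sec:types}

\begin{definition}
A bundle $S$ is \emph{winning} for $v$ if $v(\ov S)<c\,v(S)$, \emph{losing} if $\ov S$ is winning, and \emph{balanced} otherwise. The valuation $v$ is \emph{$c$-rigid} if no bundle is balanced. Its \emph{type} $\W$ is then the family of winning bundles.
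\end{definition}

A player with a rigid valuation is happy with exactly the bundles in her type. A type is upward closed. It is also \emph{self-dual}: it contains exactly one of $S$ and $\ov S$ for each $S$. Given a class of valuations, let $N$ be the number of types of its $c$-rigid members, and fix a public list of these types.

\begin{protocol}
\begin{center}
Private inputs: $v_1,v_2$\\ Public inputs: $c$, the list of types
\end{center}
\begin{enumerate}
\item If $v_1$ has a balanced bundle $S$, player 1 sends $S$. Player 2 takes the better of $S$ and $\ov S$ for herself and announces the resulting allocation.
\item Otherwise, player 1 sends the position of her type $\W$ in the list.
\item If player 2 is happy with $\ov S$ for some $S\in\W$, she announces $(S,\ov S)$. Otherwise she announces that no $c$-EF allocation exists.
\end{enumerate}
\caption{The Type Protocol.}\label{pro}
\end{protocol}

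\begin{lemma}\label{lem:count}
For any class of valuations, the communication complexity $D$ satisfies
\[
\log N\le D\le1+\max\{m,\lceil\log N\rceil\}.
\]
\end{lemma}

\begin{proof}
Protocol~\ref{pro} is correct and gives the upper bound, with one bit to indicate which step applies.

For the lower bound, take rigid valuations $v^1,\dots,v^N$ with distinct types. The input $(v^i,v^i)$ has no $c$-EF allocation, by self-duality. If $i\ne j$, then some bundle $S$ is winning for $v^i$ and losing for $v^j$, so $(S,\ov S)$ is $c$-EF for $(v^i,v^j)$. If $(v^i,v^i)$ and $(v^j,v^j)$ produced the same transcript, then $(v^i,v^j)$ would produce it too, and the announcement would be wrong. So there are at least $N$ transcripts.
\end{proof}

The protocol of~\cite{PR} also returns the fairest possible allocation when no $c$-EF allocation exists. Its last step can be appended to Protocol~\ref{pro} unchanged, at the cost of one more bundle and two values.

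Two simple families will appear twice. The \emph{dictatorship} of $g$ consists of the sets containing $g$. The \emph{triangle} on a three-element set $J$ consists of the sets containing at least two elements of $J$.

\begin{lemma}\label{lem:small}
An upward-closed self-dual family whose minimal members have size at most two is a dictatorship or a triangle.
\end{lemma}

\begin{proof}
Any two members intersect, and no self-dual family properly contains another. So if some $\{g\}$ is a member, the family is a dictatorship. Otherwise let $\{g,g'\}$ be a minimal member. The complement of $\{g\}$ contains a minimal member, which must have the form $\{g',g''\}$. The complement of $\{g'\}$ contains a minimal member meeting both of these pairs, which must be $\{g,g''\}$. So the family is the triangle on $\{g,g',g''\}$.
\end{proof}

We use the following conventions in the upper bounds. We fix a $c$-rigid valuation $v$, scaled so that $v(M)=1$, and set $\alpha=(1-c)/2$. By subadditivity, every winning bundle $S$ satisfies
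\begin{equation}\label{eq:gap}
v(S)>1/2\qquad\text{and}\qquad v(S)>v(\ov S)+\alpha.
\end{equation}
A \emph{subcube} $(A,B)$ is given by two disjoint bundles, and consists of all $S$ with $A\subseteq S$ and $B\subseteq\ov S$. The items outside $A\cup B$ are \emph{free}. The \emph{restriction} to the subcube records which of its bundles are winning. The restrictions to $(A,B)$ and $(B,A)$ determine each other by complementation. A free item $g$ is \emph{relevant} if the subcube contains a winning bundle $S$ such that $S-g$ is losing. We bound $\log N$ by giving short descriptions from which the type can be recovered.

\section{An optimal PAS for submodular valuations}\label{sec:upper}

In this section $v$ is submodular and $k=k(c)$. Let $\Lambda_1=m$, and let $\Lambda_j=m^{j-1}\log m$ for $j\ge2$. Our main goal is the following theorem. The case $k=0$ is handled in Section~\ref{sec:zero}.

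\begin{theorem}\label{thm:upper}
For fixed $c$ with $k\ge1$, Protocol~\ref{pro} has communication cost $O(\Lambda_k)$ for submodular valuations.
\end{theorem}

\subsection{Families of bounded height}

\begin{definition}
Let $\U$ be an upward-closed family. A \emph{pivot chain} is a sequence of distinct items $g_1,\dots,g_j$ such that, for each $i\le j$, some $Z_i\in\U$ contains $g_1,\dots,g_i$ and satisfies $Z_i-g_i\notin\U$. The \emph{height} of $\U$ is the greatest length of a pivot chain.
\end{definition}

The elements of a minimal member form a pivot chain, so no minimal member is larger than the height. Listing the minimal members of a family of height $j$ could take about $m^j$ bits. The next lemma saves almost a factor of $m$.

\begin{lemma}\label{lem:height-count}
For fixed $j\ge1$, an upward-closed family of height at most $j$ on at most $m$ known items can be described with $O(\Lambda_j)$ bits.
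\end{lemma}

\begin{proof}
We may assume that $\emptyset\notin\U$. For $j=1$, list the singleton members.

For $j=2$, list the singleton members and consider the graph whose edges are the minimal members of size two, with isolated vertices deleted. Suppose that a vertex $g$ lies outside an edge $\{h,h'\}$ and is adjacent to neither end. Then $g,h,h'$ is a pivot chain: take $Z_1$ to be an edge containing $g$, and $Z_2=Z_3=\{g,h,h'\}$. This is impossible, so non-adjacency is an equivalence relation. The graph is therefore described by naming the class of each vertex, which takes $O(m\log m)$ bits.

For $j\ge3$, list the items $g$ that lie in a minimal member. For each of them, describe the family $\U_g=\{Z:g\notin Z,\ Z+g\in\U\}$. This determines $\U$. Placing $g$ in front of a pivot chain of $\U_g$ gives a pivot chain of $\U$, so $\U_g$ has height at most $j-1$. By induction the total is $O(m\Lambda_{j-1})=O(\Lambda_j)$ bits.
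\end{proof}

\subsection{Saturated subcubes}

We now make precise what it means for a bundle to hold good substitutes for a set of items. Let $L=\lceil2(k+1)/\alpha\rceil$.

\begin{definition}
Let $B$ and $X$ be disjoint, and let $\delta=\max_{g\in X}\Delta(B,g)$, with $\delta=0$ if $X=\emptyset$. We say that $B$ \emph{saturates} $X$ if
\[
v(x)+L\delta\le v(B)\qquad\text{for all }x\subseteq X\text{ with }|x|\le k+1.
\]
\end{definition}

Taking $x=\emptyset$ shows that $\delta\le1/L$, and hence $k\delta\le\alpha/2$. The margin $L\delta$ will absorb our error terms completely, which is what lets us treat the jump points $c_j$.

\begin{lemma}\label{lem:saturate}
For disjoint $B$ and $X_0$, there is a set $H\subseteq X_0$ with $|H|\le k+1+L$ such that $B\cup H$ saturates $X_0\setminus H$.
\end{lemma}

\begin{proof}
Start with $H$ equal to a most valuable subset of $X_0$ of size at most $k+1$. Then, $L$ times, add to $H$ an item of $X_0\setminus H$ with the largest marginal value for $B\cup H$. If $X_0$ runs out, the claim is trivial. Otherwise, by submodularity, each of these $L$ steps gains at least the final value of $\delta$.
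\end{proof}

\begin{condition}\label{cond}
The free items of the subcube $(A,B)$ are partitioned into sets $X$ and $Y$, where $B$ saturates $X$ and $A$ saturates $Y$.
\end{condition}

Under this condition, each bundle of the subcube can be written as $S(x,y)=A\cup x\cup(Y\setminus y)$ with $x\subseteq X$ and $y\subseteq Y$. Its complement is $B\cup y\cup(X\setminus x)$. Define the upward-closed families
\[
\U^y=\{x\subseteq X:S(x,y)\text{ is winning}\},\qquad
\V^x=\{y\subseteq Y:S(x,y)\text{ is losing}\}.
\]

\begin{lemma}\label{lem:height}
Under Condition~\ref{cond}, every $\U^y$ and every $\V^x$ has height at most $k$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\U^y$. Let $\delta=\max_{g\in X}\Delta(B,g)$, and suppose that $g_1,\dots,g_{k+1}$ is a pivot chain. For each $i$, the subcube contains a winning bundle $S_i\supseteq\{g_1,\dots,g_i\}$ such that $S_i-g_i$ is losing. Since $B\subseteq\ov{S_i}$, we have
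\[
v(S_i)>v(\ov{S_i})/c\qquad\text{and}\qquad v(S_i-g_i)<c\,v(\ov{S_i}+g_i)\le c\,v(\ov{S_i})+\delta.
\]
By submodularity and monotonicity,
\[
\Delta(\{g_1,\dots,g_{i-1}\},g_i)\ge\Delta(S_i-g_i,g_i)>(1/c-c)\,v(B)-\delta.
\]
The definition of $k$ gives $(k+1)(1/c-c)\ge1$. Summing over $i$, we obtain
\[
v(\{g_1,\dots,g_{k+1}\})>v(B)-(k+1)\delta\ge v(B)-L\delta,
\]
which contradicts saturation.
\end{proof}

There are exponentially many choices of $x$ and $y$. However, the status of $S(x,y)$ is decided by comparing a number that depends only on $x$ with a number that depends only on $y$, and these numbers are never close. So a constant number of the families suffice.

\begin{lemma}\label{lem:leaf}
Under Condition~\ref{cond}, the restriction to $(A,B)$ can be described with $O(\Lambda_k)$ bits.
\end{lemma}

\begin{proof}
Let $a(x)=v(A\cup Y\cup x)$ and $b(y)=v(B\cup X\cup y)$. We claim that
\begin{equation}\label{eq:compare}
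x\in\U^y\implies a(x)>b(y)+\alpha/2,\qquad\quad x\notin\U^y\implies b(y)>a(x)+\alpha/2.
\end{equation}
Suppose $x\in\U^y$. Let $x'\subseteq x$ be a minimal member of $\U^y$, and let $S=S(x',y)$. By Lemma~\ref{lem:height}, $|x'|\le k$. Since $B$ saturates $X$, we have $b(y)=v(\ov S\cup x')\le v(\ov S)+\alpha/2$. By~\eqref{eq:gap}, $a(x)\ge v(S)>v(\ov S)+\alpha$. This proves the first implication, and the second is symmetric.

Divide $[0,1]$ into $\lceil1/\alpha\rceil$ intervals of length at most $\alpha$. For each interval $j$ that contains a value of $b$, choose $y_j$ with $b(y_j)$ in that interval. By~\eqref{eq:compare}, $\U^y=\U^{y_j}$ whenever $b(y)$ lies in interval $j$. Discard $j$ if $\U^{y_j}$ is empty. Otherwise let $x_j$ minimize $a$ over $\U^{y_j}$. We claim that
\[
S(x,y)\text{ is winning}\iff x\in\U^{y_j}\text{ and }y\notin\V^{x_j}\text{ for some }j.
\]
If $S(x,y)$ is winning, let $j$ be the interval of $b(y)$. Then $x$ and $x_j$ both lie in $\U^{y_j}=\U^y$, which gives the right side. Conversely, the right side gives $a(x)\ge a(x_j)>b(y)$, so $S(x,y)$ is winning by~\eqref{eq:compare}.

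It therefore suffices to describe $X$, $Y$ and the $O(1)$ families $\U^{y_j}$ and $\V^{x_j}$. Lemmas~\ref{lem:height-count} and~\ref{lem:height} complete the proof.
\end{proof}

\subsection{Communication cost}

It remains to reach Condition~\ref{cond} with a constant amount of branching. Progress is measured by the following lemma, which is essentially from~\cite[Section 4.3]{PR}.

\begin{lemma}\label{lem:marginal}
If $g$ is relevant in $(A,B)$, then $\max\{\Delta(A,g),\Delta(B,g)\}>\alpha$.
\end{lemma}

\begin{proof}
Take a winning $S$ in the subcube with $S-g$ losing. Applying~\eqref{eq:gap} to $S$ and to $\ov S+g$ and adding gives $\Delta(S-g,g)+\Delta(\ov S,g)>2\alpha$. Now use submodularity, with $A\subseteq S-g$ and $B\subseteq\ov S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We describe the restriction to a subcube $(A,B)$ recursively, starting from $(\emptyset,\emptyset)$. The potential of a subcube is $v(A)+v(B)\in[0,2]$.

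First list the free items that are not relevant and move them into $B$. This loses no information and does not lower the potential. Let $X_0$ be the set of remaining free items with $\Delta(A,g)>\alpha$, and let $Y_0$ be the rest. By Lemma~\ref{lem:marginal}, $\Delta(B,g)>\alpha$ for every $g\in Y_0$.

Lemma~\ref{lem:saturate} gives sets $H_X\subseteq X_0$ and $H_Y\subseteq Y_0$ of size $O(1)$ such that $(A\cup H_Y,B\cup H_X)$ satisfies Condition~\ref{cond}. List these sets, and consider the $O(1)$ subcubes obtained by distributing $H_X\cup H_Y$ between $A$ and $B$. Describe the restriction to $(A\cup H_Y,B\cup H_X)$ using Lemma~\ref{lem:leaf}. Each of the other subcubes adds an item of $X_0$ to $A$ or an item of $Y_0$ to $B$, so its potential is higher by more than $\alpha$. Describe these recursively.

The recursion has depth at most $2/\alpha$ and branching $O(1)$, and each call uses $O(\Lambda_k)$ bits. Hence $\log N=O(\Lambda_k)$, and Lemma~\ref{lem:count} applies.
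\end{proof}

\subsection{Logarithmic communication for small $c$}\label{sec:zero}

We have $k=0$ exactly when $c^2+c\le1$. In this range we cannot afford to send an arbitrary bundle, so both messages of Protocol~\ref{pro} must be compressed.

\begin{lemma}\label{lem:zero}
If $c^2+c\le1$, the type of every $c$-rigid submodular valuation is a dictatorship or a triangle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, it suffices to rule out a minimal winning bundle $S$ with three distinct items $g_1,g_2,g_3$. Let $s=v(S)$, and order the items so that $z=v(\{g_3\})$ is the largest of their values. Since $S-g_i$ is losing and $S$ is winning,
\[
v(S-g_i)<c\,v(\ov S+g_i)\le c\,(v(\ov S)+z)<c^2s+cz.
\]
By submodularity, $v(S-g_1)+v(S-g_2)\ge s+v(S-g_1-g_2)\ge s+z$. Hence $s+z<2c^2s+2cz$. This inequality is linear in $z\in[0,s]$, and it fails at both $z=0$ and $z=s$.
\end{proof}

\begin{theorem}\label{thm:zero}
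If $c^2+c\le1$, then $\Dsub(m,c)=O(\log m)$.
\end{theorem}

\begin{proof}
There are at most $m+\binom m3$ types. So it suffices to show that if a submodular valuation $v$ has a balanced bundle, then it has one that is a union of at most four intervals of $[m]$.

Suppose that no such union is balanced. Partition $[m]$ into at most eight intervals, and regard each as a single item. The induced valuation is submodular and rigid, so by Lemma~\ref{lem:zero} it has one or three relevant intervals. Among partitions into at most seven intervals, choose one with the most relevant intervals, and subject to this, with the smallest total size of relevant intervals.

Suppose a relevant interval has at least two items, and split it in two. The other relevant intervals stay relevant, and at least one of the two parts is relevant. After merging adjacent irrelevant intervals we again have at most seven. Either the number of relevant intervals has grown, or it is unchanged and their total size has fallen. Both are impossible, so every relevant interval is a single item.

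Thus $v$ has a winning singleton, or three items of which every two form a winning bundle. In either case one side of every split contains a winning bundle, and so no bundle is balanced.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

By Lemma~\ref{lem:count}, we need only construct many types. We add one special item to a matroid rank function, and give it just enough value to break ties decisively. Fix an item $g_0$ and let $R=M-g_0$.

\begin{lemma}\label{lem:matroid}
Let $j\ge1$ satisfy $j(1-c^2)<c$. Let $r:2^R\to\{0,\dots,j\}$ be monotone and submodular, with $r(\emptyset)=0$ and $\max\{r(x),r(R\setminus x)\}=j$ for all $x\subseteq R$. Then there is a $c$-rigid submodular valuation for which $x+g_0$ is winning if and only if $r(x)=j$.
\end{lemma}

\begin{proof}
The condition on $j$ is equivalent to $j(1-c)/c<1-j(1-c)$. Choose $\lambda$ strictly between these two numbers, and set $v(x)=r(x)$ and $v(x+g_0)=r(x)+\lambda$ for $x\subseteq R$. This valuation is submodular. If $r(x)=j$, then $v(R\setminus x)\le j<c(j+\lambda)=c\,v(x+g_0)$. Otherwise, $v(x+g_0)\le j-1+\lambda<cj=c\,v(R\setminus x)$.
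\end{proof}

\begin{theorem}\label{thm:lower}
For all $c\in(0,1]$, we have $\Dsub(m,c)\ge\log m$. If $c>c_1$, then $\Dsub(m,c)\ge m-2$. If $2\le j\le(m-2)/2$ and $j(1-c^2)<c$, then
\[
\Dsub(m,c)\ge\left\lfloor\frac{1}{2j(m-1)}\binom{m-1}{j}\right\rfloor\log\big(j(m-1)\big).
\]
\end{theorem}

\begin{proof}
Additive valuations with one valuable item give $m$ types, which proves the first bound.

For the second, take a nonempty $P\subseteq R$. Let $r(x)=1$ if $x$ meets $P$, and $r(x)=0$ otherwise. Lemma~\ref{lem:matroid} with $j=1$ gives $2^{m-1}-1$ distinct types.

For the third, let $\mathcal P$ be a family of $j$-element subsets of $R$, no two of which share $j-1$ items. Let $r(x)=j-1$ for $x\in\mathcal P$, and $r(x)=\min\{|x|,j\}$ otherwise. This function is monotone. For submodularity it suffices to check that
\[
r(x+g)+r(x+g')\ge r(x+g+g')+r(x)
\]
for distinct $g,g'\notin x$. The function $\min\{|x|,j\}$ satisfies this, with slack 1 when $|x|=j-1$. Lowering the values on $\mathcal P$ affects the left side only when $|x|=j-1$, and then by at most 1. Since $|R|\ge2j+1$, one of $x$ and $R\setminus x$ has more than $j$ items. So Lemma~\ref{lem:matroid} applies, and distinct families $\mathcal P$ give distinct types.

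To count these families, let $n=m-1$ and $s=\lfloor\binom nj/(2jn)\rfloor$, and assume $s\ge1$. Choose $s$ members one at a time. Each choice excludes at most $1+j(n-j)\le jn$ sets, so at least $\frac12\binom nj$ options remain at every step. The number of families is therefore at least $\big(\frac12\binom nj\big)^s/s^s\ge(jn)^s$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:zero}, together with Theorem~\ref{thm:lower} for $j=k(c)$.

\section{When $c$ depends on $m$}\label{sec:uniform}

The constant in Theorem~\ref{thm:upper} grows quickly as $c\to1$. For a bound that is uniform in $c$, we use a decision tree in the manner of~\cite{GHRU,FKV}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We begin with the upper bound. Any type can be described with $2^m$ bits, which is enough if $4t\ge m$. So assume $4t<m$, in which case $4t=2/\alpha$. Build a decision tree for the type by repeatedly branching on a relevant item. By Lemma~\ref{lem:marginal}, at each internal node we can mark one branch that raises $v(A)+v(B)$ by more than $\alpha$. A path from the root has length at most $m$ and contains at most $4t$ marked branches, and the positions of these branches identify its leaf. The number of leaves is thus at most
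\[
\sum_{i\le4t}\binom mi\le\Big(\frac{em}{t}\Big)^{4t}.
\]
The tree can be described with $O(\log m)$ bits per leaf. Since $t\log(2m/t)\ge\log m$, Lemma~\ref{lem:count} gives the upper bound.

For the lower bound, write $D=\Dsub(m,c)$ and let $j=\min\{k(c),\lfloor(m-2)/2\rfloor\}$, where $k(1)=\infty$. Since $k(c)\ge\max\{1,c/(1-c^2)-1\}$, we have $t/7\le j\le t$. Theorem~\ref{thm:lower} gives $m\le D+2$ and $\binom{m-1}{j}\le m^2(D+1)$. Hence
\[
(D+2)^3\ge\binom{m-1}{j}\ge\Big(\frac{m-1}{j}\Big)^j\ge\max\Big\{2,\frac m{2t}\Big\}^{t/7},
\]
and the lower bound follows.
\end{proof}

\section{XOS valuations}\label{sec:xos}

This section proves Theorem~\ref{thm:xos}. Both halves turn on whether the majority of three losing bundles can be winning. Here the \emph{majority} of three sets is the set of items that lie in at least two of them.

\subsection{Upper bound}

We use the following fact~\cite{Schaefer}: a subset of $\{0,1\}^n$ that is closed under coordinatewise majority is the solution set of a 2-CNF formula. It can therefore be described with $O(n^2)$ bits.

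Fix $c<\tau$ and a $c$-rigid XOS valuation $v$. Choose $d\in(c,\tau)$ and set
\[
\kappa=\frac3{d^2}-\frac3{2d}-3d^2-d,\qquad\delta=1-\frac cd,\qquad K=\Big\lceil\max\Big\{\frac1\delta,\,10+\frac1\kappa\Big\}\Big\rceil.
\]
Here $\kappa>0$, because $2d^2\kappa=6-3d-2d^3-6d^4$. Since $d<0.81$, we also have
\begin{equation}\label{eq:d}
3(1/d-d)>1\qquad\text{and}\qquad2(1/d-d)>d^2.
\end{equation}

For a subcube $(A,B)$ with free items $R$, we now write $a(x)=v(A\cup x)$, $b(y)=v(B\cup y)$ and $V=a(R)$. A \emph{term} is a minimal set $y\subseteq R$ such that $B\cup y$ is winning. The terms determine the restriction. Note that
\begin{equation}\label{eq:lose}
b(y)<dV\quad\text{whenever }B\cup y\text{ is losing.}
\end{equation}
The subcube is \emph{stable} if $a(R\setminus Z)\ge V-\delta/2$ for all $Z\subseteq R$ with $|Z|\le K$. It is \emph{deep} if the restriction is constant or every term has at least 10 items. We will pass from arbitrary subcubes to stable ones, and from stable ones to deep ones.

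\begin{lemma}\label{lem:stable}
Every subcube is a union of $O(1)$ stable subcubes.
\end{lemma}

\begin{proof}
Let $S$ lie in the subcube $(A_0,B_0)$. Given $(A_j,B_j)$, choose by a fixed rule a clause $w_j$ supporting $\ov{B_j}$. Let $H_j$ be the set of free items $g$ with $w_j(g)>\delta/(4K)$, so that $|H_j|\le4K/\delta$. Set $A_{j+1}=A_j\cup(H_j\cap S)$ and $B_{j+1}=B_j\cup(H_j\setminus S)$. The values $V_j=v(\ov{B_j})$ are non-increasing and lie in $[0,1]$. Take the first $j$ with $V_{j+K}\ge V_j-\delta/4$; it is at most $K\lceil4/\delta\rceil$.

The subcube $(A_{j+K+1},B_j)$ contains $S$, and we claim that it is stable. Let $Z$ be a set of at most $K$ of its free items. The sets $H_j,\dots,H_{j+K}$ are disjoint, so some $H_i$ among them misses $Z$. Each item of $Z\setminus B_i$ is free in $(A_i,B_i)$, and so has $w_i$-weight at most $\delta/(4K)$. Therefore
\[
v(\ov{B_j}\setminus Z)\ge w_i(\ov{B_i}\setminus Z)\ge V_i-\delta/4\ge V_j-\delta/2.
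\]
The construction inspects $S$ on only $O(1)$ adaptively chosen items, so it produces $O(1)$ subcubes in all.
\end{proof}

\begin{lemma}\label{lem:terms}
The following hold in a stable subcube with non-constant restriction.
\begin{enumerate}
\item Every term has size at most two or greater than $K$.
\item If $\{p,q\}$ is a term of size two, then $v(\{p,q\})>d^2V$ and $\max\{b(\{p\}),b(\{q\})\}>(1/d-1/2)V$.
\item If $y$ is a term with $|y|>K$, then $a(R\setminus y)<d^2V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $A\cup R$ is winning, so $V>1/2$. Let $y$ be a term and let $w$ support $B\cup y$. Note that $w(y)\le v(y)\le V$.

Suppose $|y|\le K$. Stability gives $a(R\setminus y)\ge(1-\delta)V=cV/d$, so $b(y)>V/d$. By~\eqref{eq:lose}, each $g\in y$ satisfies $w(g)\ge b(y)-b(y-g)>(1/d-d)V$. Now~\eqref{eq:d} gives part 1 and the first claim of part 2. If $y=\{p,q\}$ and $w(q)\le w(p)$, then $w(q)\le V/2$, and so $b(\{p\})\ge b(y)-w(q)>(1/d-1/2)V$.

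Suppose $|y|>K$. Some $g\in y$ has $w(g)\le\delta\,b(y)$, so $(1-\delta)b(y)\le b(y-g)<cV$. Thus $b(y)<dV$, and $a(R\setminus y)<c\,b(y)<d^2V$.
\end{proof}

Now consider a stable subcube with non-constant restriction and no terms of size one. Let $G$ be the graph on $R$ whose edges are the terms of size two. Define
\begin{align*}
P&=\{p\in R:b(\{p\})>(1/d-1/2)V\},\\
\cL&=\{y\subseteq R:B\cup y\text{ is winning and }y\text{ contains no edge of }G\}.
\end{align*}
By Lemma~\ref{lem:terms}, $P$ is a vertex cover of $G$. Also, every $y\in\cL$ contains a term of size greater than $K$. By parts 2 and 3 of that lemma,
\begin{equation}\label{eq:L}
y\in\cL\implies a(R\setminus y)<d^2V\text{, and }R\setminus y\text{ contains no edge of }G.
\end{equation}
The next lemma is the step that needs $c<\tau$.

\begin{lemma}\label{lem:majority}
Suppose that $G$ has no vertex cover of size at most $1/\kappa$. Then for each $p\in P$, the family $\cL_p=\{y\in\cL:p\in y\}$ is closed under majority.
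\end{lemma}

\begin{proof}
Let $y$ be the majority of $y_1,y_2,y_3\in\cL_p$. Then $x=R\setminus y$ is the majority of the sets $R\setminus y_i$. Any two items of a majority lie together in one of the three sets, so neither $y$ nor $x$ contains an edge.

Suppose $y\notin\cL_p$. Since $p\in y$, this means that $B\cup y$ is losing, so $a(x)>b(\{p\})/c>(1/d-1/2)V/d$. Let $w$ support $A\cup x$. By~\eqref{eq:L},
\[
3d^2V>\sum_{i=1}^3a(R\setminus y_i)\ge3w(A)+2w(x)=3a(x)-w(x).
\]
Hence $w(x)>(d+\kappa)V$.

The non-isolated vertices in $x$ form a vertex cover, so there are more than $1/\kappa$ of them. Since $w(x)\le V$, one of them, say $g$, has $w(g)<\kappa V$. Then $b(x-g)\ge w(x-g)>dV$, and so $x-g\in\cL$ by~\eqref{eq:lose}. By~\eqref{eq:L}, $y+g$ contains no edge. But $g$ has a neighbor, and that neighbor lies in $y$ because $x$ contains no edge. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:deep}
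The restriction to any subcube can be recovered from $O(m^3)$ bits together with the restrictions to $O(1)$ deep subcubes contained in it.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, we may assume that the subcube is stable. List the terms of size one. Giving any of these items to $B$ makes that side winning, so we may move them all into $A$. This preserves stability and creates no new terms. If the restriction is now constant, we are done. Otherwise define $G$, $P$ and $\cL$ as above.

Suppose that $G$ has a vertex cover $C$ with $|C|\le1/\kappa$. Consider the $O(1)$ subcubes obtained by distributing $C$ between $A$ and $B$. Each of their terms has the form $y\setminus C$ for a term $y$ of $(A,B)$, so its size is at most one or at least $K-|C|\ge10$. Removing the terms of size one as before leaves deep subcubes.

Otherwise, describe $G$, $P$ and $\cL_p$ for every $p\in P$. By Lemma~\ref{lem:majority}, this takes $O(m^3)$ bits. It decides whether $B\cup y$ is winning for every $y$ that meets $P$. The remaining cases form the subcube $(A\cup P,B)$, which is deep because $P$ is a vertex cover.
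\end{proof}

\begin{theorem}\label{thm:xos-upper}
For fixed $c<\tau$, Protocol~\ref{pro} has communication cost $O(m^3)$ for XOS valuations.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:deep} to $(\emptyset,\emptyset)$. For each resulting deep subcube $(A,B)$ with non-constant restriction, apply the lemma to the reversed subcube $(B,A)$, and continue in this way. By Lemma~\ref{lem:count}, it suffices to show that this recursion has constant depth.

For a subcube with non-constant restriction, let $\theta(A,B)$ be the largest value of a losing bundle in it. Suppose $(A,B)$ is deep. The value $\theta(A,B)$ is attained by a maximal losing bundle $A\cup x$, and then $y=R\setminus x$ is a term. Since $|y|\ge10$, a clause supporting $B\cup y$ shows that $b(y-g)\ge0.9\,b(y)$ for some $g\in y$. The bundle $B\cup(y-g)$ is losing. Since $b(y)>1/2$ and $b(y)>\theta(A,B)/c$, we obtain
\[
\theta(B,A)>0.45\qquad\text{and}\qquad\theta(B,A)>1.1\,\theta(A,B).
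\]
Let $(A',B')$ be a deep subcube with non-constant restriction in the next round. Then $A'\supseteq B$ and $B'\supseteq A$, so $\theta(B',A')\le\theta(A,B)<\theta(B,A)/1.1$. A quantity in $(0.45,1]$ can fall by a factor of $1.1$ at most eight times.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:xos-lower}
For every $c\in[\tau,1]$, we have $\Dxos(m,c)=2^{\Omega(m)}$.
\end{theorem}

We build one rigid valuation for each subset of an error-correcting code. Let $q=100$. A uniformly random word in $[q]^n$ agrees with a given word in more than $n/50$ positions with probability at most $e^{-n/5000}$, by Hoeffding's inequality. So a greedy choice gives a code $\C_0\subseteq[q]^n$ of size at least $e^{n/5000}$ in which distinct words agree in at most $n/50$ positions. Fix any subset $\C\subseteq\C_0$.

The items are $g_A$, $g_B$, and the set $R$ of all $(i,F)$ with $i\in[n]$ and $F\subseteq[q]$. We take $n$ as large as $m$ allows and give any leftover items value zero, so $n=\Omega(m)$. The items $(i,F)$ and $(i,[q]\setminus F)$ form a \emph{pair}. A \emph{transversal} is a subset of $R$ with exactly one item from each pair. A word $u\in[q]^n$ is represented by its long code, the transversal
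\[
X_u=\{(i,F):u_i\in F\}.
\]

For $d\in[0.806,\tau)$, define
\[
\beta=1-\frac d2,\qquad\ell=\frac\beta d-\frac{d^2}3,\qquad\varepsilon=\frac\ell d-d^2.
\]
We have $6d^2\varepsilon=6-3d-2d^3-6d^4$, so $\varepsilon$ is positive and tends to $0$ as $d\to\tau$. Fix $d$ with $\varepsilon|R|\le0.1$. Throughout the range of $d$,
\begin{equation}\label{eq:num}
\beta>0.59,\qquad0.74<\beta/d<d,\qquad d^2/3<0.22,\qquad\ell>0.52,\qquad d-\ell<0.284.
\end{equation}

Call a probability distribution $\pi$ on $R$ \emph{$\gamma$-good} if $\pi(X_u)\le\gamma$ for all $u\in\C$. For $i\in[n]$ and a three-element set $J\subseteq[q]$, let $\pi_{i,J}$ be uniform on $\{(i,F):|F\cap J|=2\}$. Let $v$ be the maximum of the following clauses.
\begin{enumerate}
\item The \emph{special clause} puts weight $1/2$ on each of $g_A$ and $g_B$.
\item For each pair, a \emph{pair clause} puts $d/2$ on each of its two items and $1-d$ on $g_B$.
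\item For each $u\in\C$, a \emph{code clause} puts $1/(4n)$ on each of the $n$ items $(i,[q]\setminus\{u_i\})$, and a further $\varepsilon$ on every item of $R\setminus X_u$. Its weight on $g_B$ makes the total $d^2+\varepsilon=\ell/d$.
\item For each $0.51$-good $\pi$, a \emph{strong clause} puts $0.58\,\pi$ on $R$ and $d-0.58$ on $g_A$.
\item For each $0.6$-good $\pi$, a \emph{weak clause} puts $0.58\,\pi$ on $R$ and $\beta/d-0.58$ on $g_A$.
\item For each $i$ and $J$, a \emph{triangle clause} puts $d^2\pi_{i,J}$ on $R$ and $\beta/d-d^2$ on $g_A$.
\end{enumerate}
All weights are nonnegative, and a code clause puts at most $0.3$ on $R$. The $\gamma$-good distributions form a polytope, so finitely many strong and weak clauses suffice, and $v$ is XOS.

Write $a(x)=v(x+g_A)$ and $b(y)=v(y+g_B)$ for $x,y\subseteq R$. No clause puts more than $d$ on $R+g_A$, so $a(x)\le d$ for all $x$. The next two lemmas show that the sets $X_u$ with $u\in\C$ are worth noticeably less than all other transversals.

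\begin{lemma}\label{lem:codeword}
If $u\in\C$, then $a(X_u)\le\ell$.
\end{lemma}

\begin{proof}
On $X_u+g_A$, the special, pair and code clauses give at most $1/2$. A strong clause gives at most $d-0.58\cdot0.49$, and a weak clause gives at most $\beta/d-0.58\cdot0.4$. All of these are at most $\ell$ by~\eqref{eq:num}. Finally, $\pi_{i,J}(X_u)$ equals $2/3$ if $u_i\in J$ and $1/2$ otherwise. So a triangle clause gives at most $\beta/d-d^2/3=\ell$.
\end{proof}

\begin{lemma}\label{lem:other}
If $x$ is a transversal and $x\ne X_u$ for all $u\in\C$, then $a(x)\ge\beta/d$.
\end{lemma}

\begin{proof}
It suffices to show that $x$ contains the support of a $0.6$-good distribution or of some $\pi_{i,J}$. For $i\in[n]$, let $\mathcal F_i=\{F:(i,F)\in x\}$. If some distribution on $\mathcal F_i$ contains each symbol of $[q]$ with probability at most $0.6$, then it gives a $0.6$-good distribution on $x$, and we are done.

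Otherwise, the minimax theorem gives a distribution $\mu$ on $[q]$ with $\mu(F)>0.6$ for all $F\in\mathcal F_i$. Since $\mathcal F_i$ is self-dual, $\mu(F)<0.4$ for all $F\notin\mathcal F_i$. So $\mathcal F_i$ is upward closed, and each element of a minimal member has mass greater than $0.2$. A minimal member cannot have three or more elements, since deleting one would leave mass greater than $0.4$. By Lemma~\ref{lem:small}, $\mathcal F_i$ is a dictatorship or a triangle. If it is the triangle on $J$, then $x$ contains the support of $\pi_{i,J}$.

In the remaining case every $\mathcal F_i$ is a dictatorship, so $x=X_z$ for a word $z\notin\C$. If no word of $\C$ agrees with $z$ in more than $0.6n$ positions, then the uniform distribution on the items $(i,\{z_i\})$ is $0.6$-good. Otherwise, let $u\in\C$ agree with $z$ on a set $I$ of more than $0.6n$ positions. Let $\pi$ spread mass $1/2$ evenly over the items $(i,\{z_i\})$ with $i\in I$, and put mass $1/2$ on one item of $X_z\setminus X_u$. Then $\pi(X_u)=1/2$, and every other $u'\in\C$ has $\pi(X_{u'})\le\frac12+\frac12\cdot\frac{0.02}{0.6}<0.6$.
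\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos-lower}]
We show that in every split of the items, one side is worth at most $d$ times the other. Since $d<\tau\le c$, this makes $v$ $c$-rigid. If one side has both $g_A$ and $g_B$, then it is worth at least $1$, and the other side is worth at most $d$. So consider a split into $x+g_A$ and $y+g_B$, where $y=R\setminus x$.

\emph{Case 1: $y$ contains a pair.} Then $b(y)\ge1$ and $a(x)\le d$.

\emph{Case 2: $x=X_u$ for some $u\in\C$.} The code clause of $u$ gives $b(y)\ge\ell/d$, and Lemma~\ref{lem:codeword} gives $a(x)\le\ell$.

\emph{Case 3: neither of the above.} We show that every clause gives $y+g_B$ at most $d\,a(x)$. The set $x$ meets every pair. If it contains a pair, then $a(x)\ge d>\beta/d$, and otherwise Lemma~\ref{lem:other} applies. So $d\,a(x)\ge\beta$. This handles the special, strong and weak clauses, which give at most $0.58$, and the pair clauses, which give at most $1-d/2=\beta$.

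A triangle clause gives $d^2\rho$, where $\rho=\pi_{i,J}(y)$. Let $\pi'$ be uniform on $\{(i,F):|F\cap J|=1\}$. Since $\pi'(X_u)$ is always $1/3$ or $1/2$, this distribution is $0.51$-good. The partner of each item of $y$ lies in $x$, so $\pi'(x)\ge\rho$. The strong clause of $\pi'$ gives $a(x)\ge d-0.58(1-\rho)\ge d\rho$, as required.

Finally, consider the code clause of $u\in\C$, and let $\rho$ be the fraction of the items $(i,[q]\setminus\{u_i\})$ that lie in $y$. Since $x$ meets every pair and $x\ne X_u$, there is an item $g\in x\setminus X_u$. The set $y$ misses the weight $\varepsilon$ on $g$, so this clause gives at most $d^2-(1-\rho)/4$. Let $\pi$ spread mass $1/2$ evenly over the $n$ items $(i,\{u_i\})$ and put mass $1/2$ on $g$. Then $\pi(X_u)=1/2$, and $\pi(X_{u'})\le\frac12+\frac1{100}$ for every other $u'\in\C$. So $\pi$ is $0.51$-good. Also $\pi(x)\ge(1+\rho)/2$, so the strong clause of $\pi$ gives
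\[
d\,a(x)\ge d^2-0.29\,d\,(1-\rho)\ge d^2-(1-\rho)/4.
\]
This completes Case 3.

For $u\in\C_0$, Cases 2 and 3 show that $X_u+g_A$ is losing if and only if $u\in\C$. Distinct subsets $\C$ therefore give distinct types. By Lemma~\ref{lem:count}, $\Dxos(m,c)\ge|\C_0|=2^{\Omega(m)}$.
\end{proof}

Theorems~\ref{thm:xos-upper} and~\ref{thm:xos-lower} together prove Theorem~\ref{thm:xos}.

\section{Conclusion}

We determined the deterministic communication complexity of two-player $c$-EF for submodular valuations up to a constant factor, for every fixed $c<1$. We also found the exact value of $c$ at which the problem for XOS valuations passes from polynomial to exponential. Both results come from counting the types of rigid valuations.

We have not determined the order of growth for XOS valuations below $\tau$, and we do not claim that $O(m^3)$ is tight there. Our protocols also ignore computation, and it would be interesting to know whether the same communication bounds can be met by players who are limited to polynomially many value or demand queries.

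\end{document}
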